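\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\bK}{\mathbf K}
\newcommand{\bF}{\mathbf F}
\newcommand{\bff}{\mathbf f}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\essup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{Global weak solutions and partial continuity of the temperature\\ in the three-dimensional Navier--Stokes--Stefan problem}
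\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global weak solutions to the three-dimensional Stefan problem in which the liquid moves according to the Navier--Stokes equations. The enthalpy may have several jumps and the conductivity may be merely measurable in space and time. The temperature is continuous off a set of parabolic Hausdorff dimension at most one. This bound is optimal for velocities in the energy class.
\end{abstract}

\section{Introduction}
Consider a material that fills a bounded Lipschitz domain $E\subset\R^3$, melts at temperature zero, and flows where it is liquid. Its temperature $u$, enthalpy $w$ and velocity $\bv$ satisfy
\begin{equation}\label{heat}
\partial_tw+\dvg(w\bv)-\dvg(\bK Du)=0,\qquad w\in\beta(u),\qquad \dvg\bv=0
\end{equation}
in $E_T:=E\times(0,T)$, together with
\begin{equation}\label{NS}
\left\{
\begin{aligned}
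\partial_t\bv+(\bv\cdot D)\bv-\Delta\bv+D\pi&=\bff(u)&&\text{in }[u>0],\\
\bv&=0&&\text{in }[w<w_*].
\end{aligned}\right.
\end{equation}
Here $\beta$ is the maximal monotone graph
\begin{equation}\label{beta}
\beta(u)=u+\sum_{i=0}^{\ell}\nu_iH(u-e_i),\qquad \ell\ge0\text{ finite},\quad \nu_i>0,
\end{equation}
and $H$ is the Heaviside graph, with $H(0)=[0,1]$. The transition temperatures $e_i$ are distinct, and $e_0=0$ is the melting point. The number $w_*:=\max\beta(0)$ is the enthalpy of the fully molten material at that point, so $[w<w_*]$ consists of the solid and mushy regions. The two-phase problem is the case $\ell=0$.

The \textbf{main result} is that \eqref{heat}--\eqref{NS} has a global weak solution for data of any size, and that its temperature is continuous off a set of dimension at most one.

\subsection{Statement of the results}
The force $\bff\colon\R\to\R^3$ is continuous. The matrix $\bK=\bK(x,t,u)$ is measurable in $(x,t)$, continuous in $u$, and satisfies
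\begin{equation}\label{K}
\bK\xi\cdot\xi\ge C_o|\xi|^2,\qquad|\bK\xi|\le C_1|\xi|\qquad\text{for all }\xi\in\R^3,
\end{equation}
with positive constants $C_o,C_1$. We prescribe
\begin{equation}\label{data}
u=g,\ \ \bv=0\ \text{ on }\partial E\times(0,T),\qquad w=w_o,\ \ \bv=\bv_o\ \text{ at }t=0.
\end{equation}
Let $\mathbf H$ and $\mathbf H^1$ be the closures of the solenoidal fields of class $C_c^\infty(E)$ in $L^2$ and in $H^1$, respectively.

For $z_o=(x_o,t_o)$ put $Q_r(z_o)=B_r(x_o)\times(t_o-r^2,t_o+r^2)$ and
\[
u_*(z_o)=\lim_{r\to0}\essinf_{Q_r(z_o)}u,\qquad u^*(z_o)=\lim_{r\to0}\essup_{Q_r(z_o)}u.
\]
We say that $u$ is continuous at $z_o$ if these two numbers agree, and we call $\Sigma:=[u_*<u^*]$ the discontinuity set. If $\Sigma$ is a null set, then $u_*$ is a representative of $u$ that is continuous, in the usual sense, at every point off $\Sigma$. Parabolic dimension means Hausdorff dimension for the metric $|x-x'|+|t-t'|^{1/2}$, in which $E_T$ has dimension five. Weak solutions are defined in \S\,\ref{S:def}.

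\begin{theorem}\label{T1}
Let $T>0$, $w_o\in L^\infty(E)$, $g\in H^1(E_T)\cap L^\infty(E_T)$ and $\bv_o\in\mathbf H$. Then \eqref{heat}--\eqref{data} has a weak solution with the following properties.
\begin{itemize}
\item[(i)] The set $\Sigma\subset E_T$ has parabolic dimension at most one. Its projection on the time axis has $\mathcal H^{1/2}$-measure zero.
\item[(ii)] If $u_o:=\beta^{-1}(w_o)$ has a positive lower bound near $x_o\in E$, then $u$ has a positive lower bound near $(x_o,0)$.
\item[(iii)] For a.e.\ $t\in(0,T)$,
\[
\tfrac12\int_E|\bv(t)|^2\dx+\iint_{E_t}|D\bv|^2\le\tfrac12\int_E|\bv_o|^2\dx+\iint_{E_t}\bff(u)\cdot\bv .
\]
\end{itemize}
\end{theorem}

The regularity comes from a criterion for \eqref{heat} alone. Denote by $\|\cdot\|_{q,s;Q}$ the norm of $L^q_tL^s_x$ over a cylinder $Q$. Fix exponents
\begin{equation}\label{qs}
q\in[2,\infty],\qquad s\in[2,\infty),\qquad\frac3s+\frac2q<2,
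\end{equation}
and introduce the scale invariant quantity
\[
\cV(r):=r^{1-\frac3s-\frac2q}\,\|\bv\|_{q,s;Q_r(z_o)}.
\]

\begin{theorem}\label{T2}
Let $(u,w)$ be a bounded local weak solution to \eqref{heat}, under \eqref{beta} and \eqref{K}. Then $u$ is continuous at $z_o$ in each of the following cases:
\begin{itemize}
\item[(i)] $\liminf_{r\to0}\cV(r)=0$;
\item[(ii)] $\ell=0$ and $\liminf_{r\to0}\cV(r)<\infty$.
\end{itemize}
If $D\bv\in L^2_{\rm loc}$, then $\Sigma$ has parabolic dimension at most one.
\end{theorem}

The restriction $\ell=0$ in (ii) cannot be removed, and the dimension cannot be lowered.

\begin{theorem}\label{T3}
Let $\bK$ be the identity matrix.
\begin{itemize}
\item[(i)] There exist a graph \eqref{beta} with $\ell=1$, a solenoidal field with $|\bv|\le\gamma/|x|$, and a bounded stationary solution to \eqref{heat} that is discontinuous at $x=0$. For this field $\cV$ is bounded when $(q,s)=(\infty,2)$.
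\item[(ii)] For every graph \eqref{beta} and every $d<1$, there exist a solenoidal field $\bv\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and a bounded solution to \eqref{heat} for which $\Sigma$ has parabolic dimension larger than $d$.
\end{itemize}
\end{theorem}

\begin{remark}\upshape
The fields in Theorem~\ref{T3} are prescribed and are not claimed to solve \eqref{NS}. Part (ii) shows that any reduction of the dimension in Theorem~\ref{T1} has to use the momentum equation beyond its energy bounds. We do not prove uniqueness, nor that $\Sigma$ is closed.
\end{remark}

\subsection{Novelty and significance}
For a medium at rest, continuity of the temperature in the two-phase problem goes back to \cite{CE,DB82}, among others. General graphs were studied in \cite{DBV}. Several jumps together with measurable coefficients were treated in \cite{GV} and, for $p$-Laplacian type diffusion and with an explicit modulus, by Gianazza and Liao \cite{GL}. Later work, such as \cite{GLU} on moduli of continuity and \cite{KW} on melting singularities, also keeps the medium at rest. Convection is mentioned in \cite{GL} as a possible lower order term. A Leray velocity is not of lower order: its energy bounds give $3/s+2/q=3/2$, whereas the scale invariant value is $1$.

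The weak theory of the coupled problem was begun by Cannon, DiBenedetto and Knightly \cite{CDK1,CDK2}. Its particular difficulty is that the momentum equation is posed on $[u>0]$, so some continuity of $u$ is needed even to define a solution. In two dimensions the energy class is scale invariant, and DiBenedetto and Friedman \cite{DF} solved the problem with the Navier--Stokes equations.

In three dimensions the closest work is that of DiBenedetto and O'Leary \cite{DO}. They treat two phases, with the Stokes system in the liquid, and prove continuity off an exceptional set. The dimension count based on $\bv\in L^{10/3}$ gives $5/3$ for such a set. Other three-dimensional results change the model, by taking a shear-thickening fluid \cite{RU} or by regularizing the definition of the liquid region \cite{FK}. We describe the scope of these older papers from memory, and no proof below depends on them.

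To our knowledge, global existence for the three-dimensional problem with the Navier--Stokes equations has remained open. Theorem~\ref{T1} settles it. It also allows several phases and anisotropic measurable conductivities, and it brings the exceptional set down to dimension one. This is the dimension in the Caffarelli--Kohn--Nirenberg theorem \cite{CKN}, although we use neither the pressure nor a local energy inequality. Theorems~\ref{T2}(ii) and~\ref{T3}(i) show in addition that two phases and three phases behave differently under a large critical drift.

\subsection{Definition of solution}\label{S:def}
A \emph{bounded local weak solution} to \eqref{heat} is a pair of bounded functions with $w\in\beta(u)$ a.e.\ and $Du\in L^2_{\rm loc}$ that satisfies \eqref{heat} in the sense of distributions. The field $\bv\in L^2_{\rm loc}$ is solenoidal, and $\bK$ may be any measurable matrix field satisfying \eqref{K}. We assume neither a time derivative nor an approximation by regular solutions.

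For the coupled problem, extend $u$ by $u_o$ for $t<0$ and define the liquid region
\[
\cL:=\{z\in E\times[0,T):\ u_*(z)>0\}.
\]
This set is relatively open. A \emph{weak solution} to \eqref{heat}--\eqref{data} is a triple with
\[
w\in L^\infty(E_T),\quad w\in\beta(u),\quad u-g\in L^2(0,T;H^1_0(E)),\quad\bv\in L^\infty(0,T;\mathbf H)\cap L^2(0,T;\mathbf H^1),
\]
that satisfies four conditions:
\begin{itemize}
\item[(a)] for all $\zeta\in C_c^\infty(E\times[0,T))$,
\[
\iint_{E_T}\big[-w\,\partial_t\zeta+(\bK(x,t,u)Du-w\bv)\cdot D\zeta\big]=\int_Ew_o\zeta(\cdot,0)\dx;
\]
\item[(b)] $\cL$ and $[u>0]$ differ by a null set;
\item[(c)] $\bv=0$ a.e.\ in $[w<w_*]$;
\item[(d)] for all smooth solenoidal $\bphi$ with compact support in $\cL$,
\[
\iint_{E_T}\big[-\bv\cdot\partial_t\bphi+(D\bv-\bv\otimes\bv):D\bphi-\bff(u)\cdot\bphi\big]=\int_E\bv_o\cdot\bphi(\cdot,0)\dx .
\]
\end{itemize}
The usual formulation of the problem imposes no equation of motion on $[u=0]$. Ours imposes none on the smaller set $[w=w_*]$. When $\ell=0$, condition (c) gives $w\bv=(u+w_*)\bv$, so the convective term in \eqref{heat} takes the familiar form $\bv\cdot Du$.

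\subsection{Structure of the proof}
The main idea in the proof of Theorem~\ref{T2} comes from \cite{GL}. One distinguishes cases according to the size of the latent heat term in the energy estimate. If this term is negligible, the equation behaves like one without phase change. If it is not, the term itself carries information. That information is exploited in cylinders whose length is the reciprocal of the truncation level, by means of a measure bound valid at every time.

We carry out this alternative after a blow-up, in \S\,\ref{S:cont}. The measure bound at every time then follows from a monotonicity property of the latent heat, which replaces the clustering and logarithmic estimates of \cite{GL}. The drift enters at full strength only in the De Giorgi type lemmas of \S\,\ref{S:tools}. For linear equations it is known that such lemmas hold in the supercritical range \eqref{qs}, see \cite{NU,AD}.

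In \S\,\ref{S:exist} we penalize the velocity in the solid, as in \cite{CDK2,DF}. The De Giorgi lemma shows that the penalty is eventually switched off near every point of $\cL$. The velocities need not converge strongly there, because the pressure is not controlled. We pass to the limit through the vorticity, a device familiar from incompressible limits \cite{LM}. The examples are built in \S\,\ref{S:ex}.

\section{Preliminary tools}\label{S:tools}
In this section $\beta$ is either the graph \eqref{beta} or one of the functions
\begin{equation}\label{betan}
\beta_n(u)=u+\sum_{i=0}^{\ell}\nu_iH_n(u-e_i),
\end{equation}
where $H_n$ is smooth and non-decreasing, vanishes on $(-\infty,0]$, and equals $1$ on $[1/n,\infty)$. The inverses $\phi$ of \eqref{beta} and $\phi_n$ of \eqref{betan} are non-decreasing and $1$-Lipschitz, and
\begin{equation}\label{phin}
\phi\le\phi_n\le\phi+1/n .
\end{equation}
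The \emph{data} are $C_o,C_1,q,s$, the sum $\bar\nu=\sum\nu_i$, and a bound $M$ for $|u|$. The letter $\gamma$ denotes constants that depend on the data and on any parameters fixed in the statement being proved. Estimates are stated near the infimum. Their counterparts near the supremum follow on replacing $(u,w)$ by $(-u,-w)$.

\subsection{Energy estimates}
For $k\in\R$ and $w\in\beta(u)$ define
\[
G_k(w):=\int_w^\infty\big(k-\beta^{-1}(\sigma)\big)_+\,\mathrm d\sigma=\int_u^{\max\{u,k\}}\big(\beta(\sigma)-w\big)\,\mathrm d\sigma .
\]
This function is convex and of class $C^1$, with $G_k'(w)=-(k-u)_+$, and
\begin{equation}\label{Gbound}
\tfrac12(k-u)_+^2\le G_k(w)\le\tfrac12(k-u)_+^2+\bar\nu(k-u)_+ .
\end{equation}
For the graph \eqref{beta} we can write $w=u+\sum\nu_i\chi_i$ with uniquely determined phase fractions $\chi_i\in H(u-e_i)$. Then
\begin{equation}\label{Gform}
G_k(w)=\tfrac12(k-u)_+^2+\sum_{i=0}^\ell\nu_i(k-e_i)_+(1-\chi_i).
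\end{equation}
The sum in \eqref{Gform} is the latent heat term.

\begin{proposition}\label{P:energy}
Let $(u,w)$ be a bounded local weak solution to \eqref{heat} in $B\times I$, where $B$ is a ball and $I$ an interval. Let $\zeta\ge0$ be smooth and vanish near $\partial B\times I$. For every $k\in\R$ we have, in $\mathcal D'(I)$,
\begin{equation}\label{energy}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\int_BG_k(w)\zeta^2\dx&+\frac{C_o}2\int_B|D(k-u)_+|^2\zeta^2\dx\\
&\le\gamma\int_B(k-u)_+^2|D\zeta|^2\dx+\int_BG_k(w)\big(\partial_t\zeta^2+\bv\cdot D\zeta^2\big)\dx .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We use the convexity argument of \cite{AL}. Put $G=G_k$ and $\bF=\bK Du-w\bv\in L^2_{\rm loc}$, and let $\bF_\tau(t)$ be the mean of $\bF$ over $(t-\tau,t)$. Then $w(t)-w(t-\tau)=\tau\dvg\bF_\tau(t)$, and
\[
G(w(t))-G(w(t-\tau))\le G'(w(t))\big(w(t)-w(t-\tau)\big).
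\]
Multiply by $\varphi/\tau$, where $0\le\varphi\in C_c^\infty(B\times I)$, and integrate. Since $G'(w)=-(k-u)_+$ has its gradient in $L^2_{\rm loc}$, we may let $\tau\to0$ and obtain
\begin{equation}\label{chain}
-\iint G(w)\,\partial_t\varphi\le-\iint\bF\cdot D\big(G'(w)\varphi\big).
\end{equation}
The quantity
\[
P:=wG'(w)-G(w)=-\int_u^{\max\{u,k\}}\beta(\sigma)\,\mathrm d\sigma
\]
is a locally Lipschitz function of $u$. As $Du=0$ a.e.\ on the level sets where $\beta$ is multivalued, we have $DP=wD(G'(w))$. Hence
\[
wD\big(G'(w)\varphi\big)=D(P\varphi)+G(w)D\varphi .
\]
Because $\dvg\bv=0$, the drift contributes exactly $\iint G(w)\bv\cdot D\varphi$ to the right-hand side of \eqref{chain}. Take $\varphi=\eta(t)\zeta^2$ with $0\le\eta\in C_c^\infty(I)$, and estimate the diffusion term by \eqref{K} and Young's inequality.
\end{proof}

\subsection{De Giorgi type lemmas}
For a backward cylinder $\cQ=B_r(\bar x)\times(\bar t-r^2,\bar t)$ we write $\frac12\cQ=B_{r/2}(\bar x)\times(\bar t-r^2/4,\bar t)$. Every neighborhood of a point $z$ contains such a cylinder with $z\in\frac12\cQ$.

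\begin{lemma}\label{L:DG1}
Let $\cQ=B_1\times(-1,0)$, $y\ge-\Lambda$, $V\ge0$ and $\|V\|_{q,s;\cQ}\le\Lambda$. Suppose that
\[
\essup_t\int_{B_1}(k-y)_+^2\zeta^2\dx+\iint_\cQ|D(k-y)_+|^2\zeta^2\le\Lambda\iint_{\cQ\cap[y<k]}\big(|D\zeta|^2+|\partial_t\zeta|+V|D\zeta|\big)
\]
for all $k\in[\frac12,1]$ and all smooth $0\le\zeta\le1$ that vanish near the parabolic boundary of $\cQ$. There exists $c_o=c_o(\Lambda,q,s)\in(0,1)$ such that $|[y<1]\cap\cQ|\le c_o|\cQ|$ implies $y\ge\frac12$ a.e.\ in $\frac12\cQ$.
\end{lemma}

\begin{proof}
Let $k_j=r_j=\frac12+2^{-j-1}$. Put $a_j(t)=|[y(\cdot,t)<k_j]\cap B_{r_j}|$ for $t\in(-r_j^2,0)$, and $a_j(t)=0$ otherwise. With primes denoting conjugate exponents, set
\[
Y_j=\int a_j\dt+\Big(\int a_j^{q'/s'}\dt\Big)^{1/q'} .
\]
Let $\zeta_j$ be a standard cutoff function between the cylinders of radii $r_{j+1}$ and $r_j$, and let $\psi=(k_j-y)_+\zeta_j$. The hypothesis and H\"older's inequality give
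\[
\essup_t\int\psi^2\dx+\iint|D\psi|^2\le\gamma4^jY_j .
\]
On the set that defines $a_{j+1}$ we have $\psi\ge2^{-j-2}$. Sobolev's inequality $\|\psi\|_6\le\gamma\|D\psi\|_2$ therefore yields
\[
\essup_ta_{j+1}+\int a_{j+1}^{1/3}\dt\le\gamma16^jY_j=:Z .
\]
Thus $\int a_{j+1}^\theta\dt\le Z^{\theta+2/3}$ for every $\theta\ge\frac13$. We use this with $\theta=1$ and with $\theta=q'/s'\ge\frac12$, and find
\[
Y_{j+1}\le Z^{5/3}+Z^{1+\kappa},\qquad\kappa=\tfrac13\Big(2-\frac3s-\frac2q\Big)\in\big(0,\tfrac23\big).
\]
The $Y_j$ are bounded by an absolute constant, so $Y_{j+1}\le\gamma16^{2j}Y_j^{1+\kappa}$. By \cite[Chapter~I, Lemma~4.1]{DB}, this recursion forces $Y_j\to0$ if $Y_0$ is small enough. Finally, $Y_0$ is small when $c_o$ is.
\end{proof}

\begin{lemma}\label{L:DG2}
Let $(u,w)$ be a bounded local weak solution to \eqref{heat} in a backward cylinder $\cQ$ of radius $r$, with $r^{1-\frac3s-\frac2q}\|\bv\|_{q,s;\cQ}\le\Lambda$. For each $\delta>0$ there exists $c_1\in(0,1)$, depending only on the data, $\Lambda$ and $\delta$, such that for all $k\in\R$
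\[
|[u<k]\cap\cQ|\le c_1|\cQ|\quad\Longrightarrow\quad u\ge k-\delta\ \text{ a.e.\ in }\tfrac12\cQ .
\]
The same holds if $\cQ$ crosses the initial time $t=0$, provided that $u(\cdot,0)\ge k$ on its base and that $(u,w)$ is extended to $t<0$ by its initial values and $\bv$ by zero.
\end{lemma}

\begin{proof}
We may assume $|k|\le M$ and, after a parabolic rescaling, $r=1$. Integrate \eqref{energy} in time and use \eqref{Gbound}. This shows that $y=1+(u-k)/(2\delta)$ satisfies the hypotheses of Lemma~\ref{L:DG1}, with $V=|\bv|$ and a constant depending on the data, $\Lambda$ and $\delta$.

For the last assertion, extend $\bF$ by zero for $t<0$. Then $\partial_tw=\dvg\bF$ holds across $t=0$. At all levels not exceeding $k$, both $G$ and $G'$ vanish for $t<0$, so the proof of \eqref{energy} is unchanged.
\end{proof}

\subsection{Compactness}
The first part of the next lemma is a form of \cite[Lemma~5.1]{Lions}.

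\begin{lemma}\label{L:comp}
Let $B$ be a ball and $I$ a bounded interval.
\begin{itemize}
\item[(i)] Suppose that $a_n\rightharpoonup a$ in $L^2(B\times I)$, that $\partial_ta_n$ is bounded in $L^1(I;H^{-m}(B))$ for some $m\ge1$, and that $b_n\rightharpoonup b$ in $L^2(I;H^1(B))$. Then $\iint a_nb_n\varphi\to\iint ab\varphi$ for all $\varphi\in C_c^\infty(B\times\bar I)$.
\item[(ii)] Let $(u_n,w_n)$ be uniformly bounded solutions to equations of the form \eqref{heat}, \eqref{K} in $B\times I$, either all with the graph \eqref{beta} or with the graphs $\beta_n$. Suppose that $Du_n$ and $\bv_n$ are bounded in $L^2$. Then, along a subsequence, $w_n\rightharpoonup w$ in $L^2$, and $u_n\to\phi(w)$ a.e.\ and in $L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the Aubin--Lions--Simon lemma \cite[Corollary~4]{Simon}, $a_n\to a$ strongly in $L^2(I;H^{-1}(B))$. Moreover $b_n\varphi\rightharpoonup b\varphi$ in $L^2(I;H_0^1(B))$.

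(ii) The equation bounds $\partial_tw_n$ in $L^2(I;H^{-1}(B))$. Pass to a subsequence along which $w_n\rightharpoonup w$ and $u_n$ converges weakly in $L^2(I;H^1(B))$. By (i), $u_n(w_n-w)\to0$ in distributions, and clearly $\phi(w)(w_n-w)\rightharpoonup0$. Now $|u_n-\phi(w_n)|\le1/n$ by \eqref{phin}, and
\[
|\phi(w_n)-\phi(w)|^2\le\big(\phi(w_n)-\phi(w)\big)(w_n-w).
\]
Hence $u_n\to\phi(w)$ in $L^2_{\rm loc}$, and by boundedness in $L^2$. A further subsequence converges a.e.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S:cont}
Assume (i) or (ii), and suppose for contradiction that
\[
a:=u_*(z_o)<b:=u^*(z_o).
\]
In case (ii), one of $a,b$ is not the transition temperature. After replacing $(u,w)$ by $(-u,-w)$ if necessary, we assume that $a$ is not.

\subsection{Blow-up}
Choose $r_n\to0$ along which $\cV$ tends to its lower limit. In case (i), let $L_n\to\infty$ so slowly that $L_n\cV(r_n)\to0$, and put $O=\R^3\times\R$. In case (ii), put $L_n=4$ and $O=Q_4$. With $\rho_n=r_n/L_n$, define
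\[
(U_n,W_n,\mathbf V_n)(x,t)=(u,w,\rho_n\bv)(x_o+\rho_nx,\,t_o+\rho_n^2t).
\]
These functions solve equations of the form \eqref{heat}, \eqref{K} in $Q_{L_n}$. There they satisfy
\[
\|\mathbf V_n\|_{q,s;Q_{L_n}}\le L_n\cV(r_n),\qquad a-o(1)\le U_n\le b+o(1).
\]
Estimate \eqref{energy} with $k>M$ bounds $DU_n$ in $L^2_{\rm loc}(O)$. By Lemma~\ref{L:comp}, along a subsequence $U_n\to U$ a.e.\ in $O$, with $a\le U\le b$. We may also assume that $DU_n\rightharpoonup DU$ and $|\mathbf V_n|\rightharpoonup V$ in $L^2_{\rm loc}$, and that the phase fractions converge weakly, $\chi_{i,n}\rightharpoonup\chi_i$. Then $\chi_i\in H(U-e_i)$ and $V\in L^q_tL^s_x$. In case (i), $V=0$.

The limit inherits the discontinuity in the following sense.

\begin{lemma}\label{L:bad}
There is no $\delta>0$ such that $U\ge a+\delta$ a.e.\ near the origin. Moreover, $U$ is not a.e.\ equal to $a$ in $B_1\times(-1,0)$. The symmetric statements hold for $b$.
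\end{lemma}

\begin{proof}
Suppose that $U\ge a+\delta$ in a backward cylinder $\cQ$ with $0\in\frac12\cQ$. Then $|[U_n<a+\frac23\delta]\cap\cQ|\to0$. Lemma~\ref{L:DG2} gives $U_n\ge a+\frac13\delta$ in $\frac12\cQ$ for some $n$. This contradicts $u_*(z_o)=a$.

Suppose next that $U=a$ in $B_1\times(-1,0)$. Put $\delta=\frac13(b-a)$ and $\cQ=B_1\times(\tau-1,\tau)$, with $0<\tau<\frac14$. Then
\[
\limsup_n|[U_n>a+\delta]\cap\cQ|\le\tau|\cQ| .
\]
The constant $c_1$ of Lemma~\ref{L:DG2} can be taken independent of $\tau$ and $n$. For $\tau<c_1$, the version of that lemma near the supremum gives $U_n\le a+2\delta<b$ in $\frac12\cQ$ for some $n$. This contradicts $u^*(z_o)=b$.
\end{proof}

\subsection{The latent heat term}
Fix $0<k_o<\min\{1,b-a\}$ such that $[a-k_o,a+k_o]$ contains no transition temperature, except possibly $a$. Put $y=U-a\ge0$ and
\[
h=\nu_i(1-\chi_i)\ \text{ if }a=e_i,\qquad h=0\ \text{ if $a$ is not a transition temperature}.
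\]
Define $y_n$ and $h_n$ from $U_n$ and $\chi_{i,n}$ in the same way. The function $h$ is bounded and non-negative, and it vanishes a.e.\ in $[y>0]$.

For $0<k\le k_o$ and large $n$, formula \eqref{Gform} reads
\[
G_{a+k}(W_n)=\tfrac12(k-y_n)_+^2+kh_n .
\]
Moreover $h_n|\mathbf V_n|\to0$ in $L^1_{\rm loc}$: in case (i) because $\mathbf V_n\to0$, and in case (ii) because $h_n=0$. Passing to the limit in \eqref{energy}, we obtain
\begin{equation}\label{limit}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\int&\big[\tfrac12(k-y)_+^2+kh\big]\zeta^2\dx+\frac{C_o}2\int|D(k-y)_+|^2\zeta^2\dx\\
&\le\gamma\int(k-y)_+^2\big(|D\zeta|^2+V\zeta|D\zeta|\big)\dx+\int\big[\tfrac12(k-y)_+^2+kh\big]\partial_t\zeta^2\dx
\end{aligned}
\end{equation}
in the sense of distributions in time, with $\gamma$ independent of $k$.

Take $\zeta=\zeta(x)$, divide \eqref{limit} by $k$, and let $k\to0$. We find
\begin{equation}\label{mono}
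\frac{\mathrm d}{\mathrm dt}\int h\zeta^2\dx\le0 .
\end{equation}
In case (i) the same reasoning applies at the supremum. There we put $\hat h=\nu_i\chi_i$ if $b=e_i$, and $\hat h=0$ if $b$ is not a transition temperature. The function $\hat h$ vanishes a.e.\ in $[U<b]$ and satisfies \eqref{mono}.

We now have two alternatives. Either neither $h$ nor $\hat h$ vanishes identically in $Q_2$, or one of them does. In case (ii) we have $h=0$, so the first alternative concerns only case (i).

\subsection{The first alternative: latent heat at both ends}
Suppose that neither $h$ nor $\hat h$ vanishes a.e.\ in $Q_2$. Apply \eqref{mono} to both functions, with suitable $\zeta\in C_c^\infty(B_2)$. Since $h$ and $\hat h$ are bounded, there is $\alpha>0$ such that
\begin{equation}\label{slices}
|[y(\cdot,t)=0]\cap B_2|\ge\alpha,\qquad|[y(\cdot,t)=b-a]\cap B_2|\ge\alpha\qquad\text{for a.e.\ }t<-4 .
\end{equation}
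Let $k_j=2^{-j}k_o$. Fix $J\in\mathbb N$ and consider the long cylinder
\[
\mathcal C=B_2\times(-4-\theta,-4),\qquad\theta=1/k_J\ge1 .
\]
Use \eqref{limit}, where now $V=0$, with a cutoff function that equals one in $\mathcal C$, is supported in $B_3\times(-5-\theta,-3)$, and is independent of $t$ for $-4-\theta<t<-4$. For $0\le j<J$ this gives
\begin{equation}\label{long}
\iint_{\mathcal C}|D(k_j-y)_+|^2\le\gamma(k_j^2\theta+k_j)\le\gamma k_j^2\theta .
\end{equation}
The length of $\mathcal C$ has been chosen so as to absorb the latent heat term at all these levels.

Put $A_j=[k_{j+1}<y<k_j]\cap\mathcal C$, and let $A_j(t)$ denote its time slices. De Giorgi's isoperimetric inequality \cite[Chapter~I, Lemma~2.2]{DB} states that
\[
(k_j-k_{j+1})\,|[y(\cdot,t)<k_{j+1}]\cap B_2|\,|[y(\cdot,t)>k_j]\cap B_2|\le\gamma\int_{A_j(t)}|Dy|\dx .
\]
By \eqref{slices}, the left-hand side is at least $\frac12k_j\alpha^2$. Integrate in time, then use the Cauchy--Schwarz inequality and \eqref{long}:
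\[
k_j\alpha^2\theta\le\gamma|A_j|^{1/2}k_j\theta^{1/2},\qquad\text{that is,}\qquad\alpha^4\theta\le\gamma|A_j| .
\]
The sets $A_j$ are disjoint subsets of $\mathcal C$. Summation therefore yields $J\alpha^4\le\gamma$, which fails for large $J$.

\subsection{The second alternative: no latent heat at one end}
By symmetry, we may suppose that $h=0$ a.e.\ in $Q_2$. Put $\psi_k=(1-y/k)_+$ and divide \eqref{limit} by $k^2$. In $Q_2$ we obtain
\begin{equation}\label{nolatent}
\frac{\mathrm d}{\mathrm dt}\int\psi_k^2\zeta^2\dx+C_o\int|D\psi_k|^2\zeta^2\dx\le\gamma\int\psi_k^2\big(|D\zeta|^2+V\zeta|D\zeta|+|\partial_t\zeta^2|\big)\dx .
\end{equation}
Hence $D\psi_k$ is bounded in $L^2_{\rm loc}(Q_2)$. As $k\to0$, the functions $\psi_k$ converge to the indicator function $\psi$ of $[y=0]$, so $D\psi\in L^2_{\rm loc}(Q_2)$. An $H^1$ function on a ball with values in $\{0,1\}$ is constant. Therefore $\psi=\psi(t)$ in $Q_2$.

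Letting $k\to0$ in \eqref{nolatent} with a fixed $\zeta=\zeta(x)\not\equiv0$ gives $\psi'\le\mu\psi$ for some $\mu\in L^1(-4,4)$. Thus $\psi(t)\exp(-\int_0^t\mu)$ is essentially non-increasing. By Lemma~\ref{L:bad}, $\psi$ vanishes on a set of negative times of positive measure. Consequently there is $\tau>0$ such that
\[
y>0\quad\text{a.e.\ in }B_2\times(-\tau,4).
\]
Fix a backward cylinder $\cQ$ in this set with $0\in\frac12\cQ$. Then $|[y<k]\cap\cQ|\to0$ as $k\to0$. By \eqref{nolatent}, used at the levels between $k/2$ and $k$, the function $y/k$ satisfies the hypotheses of Lemma~\ref{L:DG1} after $\cQ$ is rescaled to unit size. The constant $\Lambda$ does not depend on $k$. Hence $y\ge k/2$ in $\frac12\cQ$ for small $k$, which contradicts Lemma~\ref{L:bad}.

Both alternatives are impossible. Therefore $a=b$, and $u$ is continuous at $z_o$.

\subsection{The size of the discontinuity set}\label{S:size}
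Assume that $D\bv\in L^2_{\rm loc}$, and take $(q,s)=(2,6)$, which satisfies \eqref{qs}. Let $\bar\bv_r(t)$ be the mean of $\bv(\cdot,t)$ over $B_r(x_o)$, and put
\[
I_r=(t_o-r^2,t_o+r^2),\qquad\Theta(r)=\frac1r\iint_{Q_r(z_o)}|D\bv|^2 .
\]
The Sobolev and Poincar\'e inequalities give
\[
\cV(r)\le\gamma\Theta(r)^{1/2}+\gamma\|\bar\bv_r\|_{L^2(I_r)},\qquad\|\bar\bv_{r/2}-\bar\bv_r\|_{L^2(I_r)}\le\gamma\Theta(r)^{1/2}.
\]
Telescoping the means, we find for $j\ge i$ and $i$ large
\[
\cV(2^{-j})\le\gamma\sum_{m\ge i}\Theta(2^{-m})^{1/2}+\gamma\|\bar\bv_{2^{-i}}\|_{L^2(I_{2^{-j}})} .
\]
For fixed $i$, the last term tends to zero as $j\to\infty$. Hence condition (i) holds whenever the series converges. It follows that, for every $\eta>0$,
\[
\Sigma\subset\Big\{z_o:\ \limsup_{r\to0}r^{-1-\eta}\iint_{Q_r(z_o)}|D\bv|^2=\infty\Big\}.
\]
By Vitali's covering lemma, the set on the right has parabolic Hausdorff measure zero in dimension $1+\eta$. This completes the proof of Theorem~\ref{T2}.\qed

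\section{Proof of Theorem~\ref{T1}}\label{S:exist}
\subsection{The approximating problems}
Put $M=\max\{\|g\|_\infty,\|u_o\|_\infty+1\}$. For $n\in\mathbb N$ we solve
\begin{align}
&\partial_tw_n+\dvg(w_n\bv_n)-\dvg\big(\bK(x,t,u_n)Du_n\big)=0,\qquad w_n=\beta_n(u_n),\label{apheat}\\
&\partial_t\bv_n+(\bv_n\cdot D)\bv_n-\Delta\bv_n+n(w_*-\tilde w_n)_+\bv_n+D\pi_n=\bff(\tilde u_n),\qquad\dvg\bv_n=0,\label{apNS}
\end{align}
in the whole of $E_T$, with the data \eqref{data}. We set $w_n=w_o$ and $u_n=\phi_n(w_o)$ for $t<0$. A tilde denotes evaluation at time $t-1/n$. This delay decouples the two equations, which we solve in turn on consecutive time intervals of length $1/n$.

On such an interval, the force and the non-negative damping coefficient in \eqref{apNS} are known bounded functions. The Galerkin method \cite[Chapter~III, \S\,3]{Temam} provides a Leray--Hopf solution. It is weakly continuous in $\mathbf H$, and it satisfies the energy inequality from the left endpoint up to every time in the closed interval.

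Given this $\bv_n$, let $\mathcal T$ be the truncation to $[\beta_n(-M),\beta_n(M)]$. For $\bar w\in L^2$, solve the linear uniformly parabolic equation
\[
\partial_tw-\dvg\big(\bK(x,t,\phi_n(\bar w))\phi_n'(\bar w)Dw\big)=-\dvg\big(\mathcal T(\bar w)\bv_n\big)
\]
with the given initial values and with boundary values $\beta_n(g)$. The solutions are bounded in $L^2_tH^1_x\cap H^1_tH^{-1}_x$ independently of $\bar w$, and they depend continuously on $\bar w$ in $L^2$. Schauder's theorem gives a fixed point $w_n$. Test its equation with $(w_n-\beta_n(M))_+$ and with $(\beta_n(-M)-w_n)_+$. The drift terms vanish because $\dvg\bv_n=0$, and we obtain $|u_n|\le M$. So the truncation is inactive and \eqref{apheat} holds.

Adding the energy inequalities of the successive intervals, we have for all $t\in(0,T]$
\begin{equation}\label{apen}
\tfrac12\|\bv_n(t)\|_2^2+\iint_{E_t}\Big[|D\bv_n|^2+n(w_*-\tilde w_n)_+|\bv_n|^2\Big]\le\tfrac12\|\bv_o\|_2^2+\iint_{E_t}\bff(\tilde u_n)\cdot\bv_n .
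\end{equation}
Since $\bff(\tilde u_n)$ is uniformly bounded, $\bv_n$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and hence in $L^2_tL^6_x$.

Next, test \eqref{apheat} with $u_n-g$. If $\Phi_n$ is the primitive of $\phi_n$ that vanishes at zero, the time term equals
\[
\Big[\int_E\big(\Phi_n(w_n)-w_ng\big)\dx\Big]_0^T+\iint_{E_T}w_n\partial_tg,
\]
which is uniformly bounded. The drift term is at most $\gamma\|\bv_n\|_2\|D(u_n-g)\|_2$. Therefore $Du_n$ is bounded in $L^2(E_T)$.

\subsection{The temperature and the solid region}
By Lemma~\ref{L:comp}(ii), along a subsequence
\[
w_n\rightharpoonup w,\qquad u_n\to u=\phi(w)\ \text{ a.e.},\qquad Du_n\rightharpoonup Du,\qquad\bv_n\rightharpoonup\bv\ \text{ in }L^2(0,T;\mathbf H^1).
\]
Also $\tilde w_n\rightharpoonup w$ and $\tilde u_n\to u$ in $L^2(E_T)$. The boundary condition for $u$ passes to the limit. Lemma~\ref{L:comp}(i) and a partition of unity identify the limit of $w_n\bv_n$ as $w\bv$. This proves condition (a) of \S\,\ref{S:def}. Assertion (iii) follows from \eqref{apen} by integrating against non-negative test functions of $t$ and using weak lower semicontinuity.

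Theorem~\ref{T2} now applies to $(u,w)$, so $\Sigma$ has parabolic dimension at most one. In particular $u=u_*$ a.e., which gives (b). For $(q,s)=(2,6)$, Sobolev's inequality in $H_0^1(E)$ yields
\[
\cV(r)^2\le\frac\gamma r\int_{t_o-r^2}^{t_o+r^2}\|D\bv(t)\|_{L^2(E)}^2\dt .
\]
The integrand belongs to $L^1(0,T)$. Hence the right-hand side tends to zero for all $t_o$ off a set of $\mathcal H^{1/2}$-measure zero \cite[\S\,2.4.3]{EG}. At every such time, Theorem~\ref{T2}(i) applies at all points $x_o\in E$. This proves assertion (i).

To prove (c), we may assume that $|\bv_n|\rightharpoonup\vartheta$ in $L^2(0,T;H^1(E))$. Then $\vartheta\ge|\bv|$. By \eqref{apen},
\[
(w_*-\tilde w_n)|\bv_n|\le(w_*-\tilde w_n)_+|\bv_n|\to0\quad\text{in }L^1(E_T).
\]
The derivatives $\partial_t\tilde w_n$ are bounded in $L^2_tH^{-1}_x$. By Lemma~\ref{L:comp}(i), the left-hand side therefore tends to $(w_*-w)\vartheta$ in distributions. Thus $(w_*-w)\vartheta\le0$, and $\bv=0$ a.e.\ in $[w<w_*]$.

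\subsection{The liquid region}
\begin{lemma}\label{L:liquid}
Let $z_o=(x_o,t_o)$. Suppose that either $t_o>0$ and $z_o\in\cL$, or $t_o=0$ and $u_o$ has a positive lower bound near $x_o$. Then there exist $c>0$ and a neighborhood of $z_o$ in which $u_n\ge c$ a.e.\ for all large $n$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{L:DG2} with $(q,s)=(2,6)$. For cylinders of a fixed radius, the constant $\Lambda$ can be taken independent of $n$.

If $t_o>0$, choose $c>0$ and a backward cylinder $\cQ\subset E_T$ such that $z_o\in\frac12\cQ$ and $u\ge3c$ in $\cQ$. Then $|[u_n<2c]\cap\cQ|\to0$. Hence $u_n\ge c$ in $\frac12\cQ$ for large $n$.

If $t_o=0$, choose $c$ and a small $r$ such that $u_o\ge2c$ in $B_r(x_o)$. By \eqref{phin}, also $u_n\ge2c$ there for $t\le0$. In $\cQ=B_r(x_o)\times(\tau-r^2,\tau)$ the set $[u_n<2c]$ has relative measure at most $\tau/r^2$. Choose $0<\tau<r^2\min\{c_1,\frac14\}$. The last assertion of Lemma~\ref{L:DG2} gives $u_n\ge c$ in $\frac12\cQ$, which is a neighborhood of $z_o$.
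\end{proof}

Letting $n\to\infty$ in Lemma~\ref{L:liquid} proves assertion (ii). The lemma also shows that $\tilde u_n\ge c$ near any given point of $\cL$ for large $n$. There $\tilde w_n\ge w_*$ as soon as $1/n\le c$. Hence \emph{the penalty term in \eqref{apNS} vanishes on each compact subset of $\cL$ for all large $n$.}

It remains to pass to the limit in the convective term. Let $\bom_n=\curl\bv_n$ and $\bom=\curl\bv$. Consider a cylinder $B\times I$ whose closure lies in $\cL$; the left endpoint of $I$ may be $0$. Testing \eqref{apNS} with curls, we find for large $n$
\[
\partial_t\bom_n=\curl\big(\Delta\bv_n-\dvg(\bv_n\otimes\bv_n)+\bff(\tilde u_n)\big)\quad\text{in }B\times I .
\]
The right-hand side is bounded in $L^1(I;H^{-4}(B))$, and $\bom_n\rightharpoonup\bom$ in $L^2$. By Lemma~\ref{L:comp}(i) and a partition of unity,
\[
\iint(\bom_n\times\bv_n)\cdot\bphi\ \to\ \iint(\bom\times\bv)\cdot\bphi
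\]
for every smooth field $\bphi$ with compact support in $\cL$. No condition on $\dvg\bphi$ is needed for this. If $\bphi$ is solenoidal, the identity $(\bv\cdot D)\bv=\bom\times\bv+\frac12D|\bv|^2$ gives
\[
-\iint\bv\otimes\bv:D\bphi=\iint(\bom\times\bv)\cdot\bphi,
\]
and likewise for $\bv_n$. So the convective term converges. The other terms of \eqref{apNS} pass to the limit by the convergences already established. This proves (d) and completes the proof of Theorem~\ref{T1}.\qed

\section{Proof of Theorem~\ref{T3}}\label{S:ex}
\subsection{A large critical drift and three phases}
Let $\sigma=x_3/|x|$. For a function $U$ of $\sigma$ alone we have
\[
\Delta U=|x|^{-2}\big((1-\sigma^2)U'\big)',\qquad|D\sigma|^2=|x|^{-2}(1-\sigma^2),\qquad x\cdot D\sigma=0 .
\]
Define
\[
\bv=(1-3\sigma^2)\frac x{|x|^2}-\sigma D\sigma .
\]
The fields $(1-3\sigma^2)x/|x|^2$ and $\sigma D\sigma$ both have divergence $(1-3\sigma^2)|x|^{-2}$. So $\bv$ is solenoidal for $x\neq0$, and $|\bv|\le\gamma/|x|$. For $x\ne0$, a pair $u=U(\sigma)$, $w=W(\sigma)$ that is constant near $\sigma=\pm1$ solves \eqref{heat} provided that
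\begin{equation}\label{ode}
F'=-\sigma(1-\sigma^2)W'\quad\text{in }\mathcal D'(-1,1),\qquad F:=(1-\sigma^2)U' .
\end{equation}
Take $F=e^{-\sigma^2/2}$ for $|\sigma|<\frac12$ and $F=0$ otherwise, and normalize $U(-1)=0$. Put
\[
e_1=U(1)>0,\qquad\nu_0=\nu_1=\tfrac83e^{-1/8},\qquad W=U+\nu_0\mathbf 1_{[\sigma>-1/2]}+\nu_1\mathbf 1_{[\sigma>1/2]} .
\]
Then $W\in\beta(U)$. Both sides of \eqref{ode} equal $-\sigma F+e^{-1/8}(\delta_{-1/2}-\delta_{1/2})$, where $\delta_{\pm1/2}$ are Dirac masses.

The fields $Du$, $\bv$ and $w\bv$ are $O(1/|x|)$. They therefore belong to $L^2_{\rm loc}(\R^3)$, and a cutoff at the origin shows that both equations in \eqref{heat} hold there too. The temperature equals $0$ on one cone with vertex at the origin and $e_1$ on the opposite cone. Finally, $r^{-1/2}\|\bv\|_{L^2(B_r)}$ is constant. This proves (i).

\subsection{Discontinuities on a Cantor set}
Loss of continuity under supercritical drifts was shown in \cite{SVZ}. The branching used here is modeled on Scheffer's construction for the Navier--Stokes inequality \cite{Scheffer}.

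It suffices to treat the linear equation $\partial_tu+\bv\cdot Du=\Delta u$ with $|u|\le1$. Indeed, an affine change of $u$ moves its range into an interval free of transition temperatures.

Let $\mathbf n_1,\mathbf n_3$ be the first and third coordinate vectors. Fix an integer $m\ge2$, and put
\[
\lambda=\frac1{24m},\qquad\xi_i=3\lambda(i-1)\mathbf n_1,\qquad S_i(x)=\xi_i+\lambda x\qquad(1\le i\le m).
\]
The closed balls $S_i(\bar B_1)$ are disjoint and lie in $B_1$. The Cantor set $\mathcal K$ generated by the $S_i$ has dimension $\log m/\log(24m)$, which exceeds $d$ for large $m$.

Let $B^\pm=B_{1/8}(\pm\frac12\mathbf n_3)$. Choose a smooth non-increasing function $\kappa$ on $[0,1]$ that equals $1$ near $0$ and $\lambda$ near $1$. The $2m$ points
\[
X_i^\pm(\theta)=\xi_i\pm\tfrac12\kappa(\theta)\mathbf n_3
\]
always stay at mutual distance at least $\lambda$. Moreover,
\begin{equation}\label{balls}
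B_{\lambda/4}(X_i^\pm(0))\subset B^\pm,\qquad B_{\lambda/8}(X_i^\pm(1))=S_i(B^\pm).
\end{equation}
Take $\eta\in C_c^\infty(B_{\lambda/2})$ with $\eta=1$ in $B_{\lambda/4}$, and define
\[
\mathbf b(x,\theta)=\sum_X\curl\big[\tfrac12\eta(x-X(\theta))\,X'(\theta)\times(x-X(\theta))\big],
\]
where the sum runs over the $2m$ paths. This field is smooth, solenoidal and compactly supported in $B_1\times(0,1)$. It equals $X'(\theta)$ in each ball $B_{\lambda/4}(X(\theta))$.

Let $\tau_j=2^{-j}\tau$, $t_0=0$, $t_{j+1}=t_j+\tau_j\lambda^{2j}$ and $t_\infty=\lim t_j$. For $t_j<t<t_{j+1}$ set
\[
\bv(x,t)=\frac1{\tau_j\lambda^j}\sum_S\mathbf b\Big(S^{-1}x,\frac{t-t_j}{t_{j+1}-t_j}\Big),
\]
where $S$ runs over the $m^j$ compositions of $j$ of the maps $S_i$. For $t\ge t_\infty$ set $\bv=0$. Since $m\lambda=1/24$, on the $j$-th interval we have
\[
\|\bv(t)\|_2^2\le\gamma\,24^{-j}\tau_j^{-2},\qquad\int_{t_j}^{t_{j+1}}\|D\bv\|_2^2\dt\le\gamma\,24^{-j}\tau_j^{-1},
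\]
with $\gamma$ independent of $j$. Hence $\bv\in L^\infty_tL^2_x\cap L^2_tH^1_x$.

Solve the linear equation in $B_2$ with zero boundary values and an initial datum in $C_c^\infty(B_1)$ that is bounded by $1$ in modulus and equals $\pm1$ in $B^\pm$. The solution is smooth for $t<t_\infty$ and satisfies $|u|\le1$ and $Du\in L^2$. It has a weak limit at $t_\infty$, from which we continue it by the heat equation.

Suppose that $u(\cdot,t_j)\ge k$ in $S(B^+)$, where $k\le1$ and $S$ is a composition of $j$ maps. The field $\bv$ translates each ball of radius $\rho=\lambda^{j+1}/4$ centered at $S(X_i^+)$ rigidly. In coordinates moving with such a ball, $u$ solves the heat equation in $B_\rho$. The function
\[
k-8\rho^{-2}(|x|-\rho/2)_+^2-48\rho^{-2}(t-t_j)
\]
is a sub-solution. By \eqref{balls} and $u\ge-1$, it lies below $u$ on the parabolic boundary. The comparison principle and \eqref{balls} give
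\[
u(\cdot,t_{j+1})\ge k-768\,\tau_j\lambda^{-2}\quad\text{in }SS_i(B^+),\qquad1\le i\le m .
\]
The symmetric estimate holds for $B^-$. Choose $\tau$ so small that $1536\,\tau\lambda^{-2}\le\frac12$. By induction, $\pm u(\cdot,t_j)\ge\frac12$ in $S(B^\pm)$ for every $j$ and every composition $S$ of $j$ maps.

Every neighborhood of a point of $\mathcal K\times\{t_\infty\}$ contains such a pair of balls at some time $t_j$, and $u$ is smooth for $t<t_\infty$. Therefore $\mathcal K\times\{t_\infty\}\subset\Sigma$. This proves (ii).\qed

\end{document}
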